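\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mmS}{\mathcal{S}}
\newcommand{\mmsa}{\mmS_{\alpha}}
\newcommand{\wG}{\widehat{G}}
\newcommand{\oo}{\overline{\omega}}
\DeclareMathOperator{\adj}{adj}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\title[Variable elimination by the triangle inequality]{Variable elimination in
chemical reaction networks by the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feliu and Wiuf showed that, under a graphical condition, the concentrations of
non-interacting species can be eliminated from the steady state equations of a
mass action network. They become rational functions of the core variables with
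non-negative coefficients, and the steady states correspond to the solutions of
a smaller system. We give a short proof of this theorem that replaces the
Matrix-Tree theorem by one observation: the absolute value of a solution to the
linear equations is again a solution. Applied to numbers, this gives uniqueness.
Applied to the coefficients of a vector of cofactors, it gives positivity.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to give a simple proof of the elimination theorem of
Feliu and Wiuf for Chemical Reaction Networks (CRNs) \cite[Theorem 9.1]{FW}.
The theorem reduces the search for steady states to a system with fewer
variables, and ensures that the eliminated variables are automatically
non-negative.

The whole argument can be seen in a small example. An enzyme $E$ converts $A$
into $B$ through two intermediates, and $B$ decays back to $A$:
\[
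E+A\underset{k_2}{\overset{k_1}{\rightleftharpoons}} Y
\underset{k_4}{\overset{k_3}{\rightleftharpoons}} Z\xrightarrow{k_5}E+B,
\qquad B\xrightarrow{k_6}A.
\]
Put $v_1=k_1c_A$ and $v_r=k_r$ for $r=2,\dots,5$. With consumption on the left
and production on the right, the steady state equations of $E,Y,Z$ read
\begin{equation}\label{ex}
\begin{aligned}
v_1c_E&=v_2c_Y+v_5c_Z,\\
(v_2+v_3)c_Y&=v_1c_E+v_4c_Z,\\
(v_4+v_5)c_Z&=v_3c_Y.
\end{aligned}
\end{equation}
The two columns have the same sum, whatever $c_E,c_Y,c_Z$ are. Replace a real
solution by its absolute value. By the triangle inequality each left side is at
most the corresponding right side, and since the sums agree, we have a solution
again.

Now regard the $v_r$ as symbols. The $2\times2$ minors of the last two equations
give the solution
\[
p_E=(v_2+v_3)(v_4+v_5)-v_3v_4,\qquad p_Y=v_1(v_4+v_5),\qquad p_Z=v_1v_3.
\]
The negative term in $p_E$ cancels, and the main difficulty of the theorem is to
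show that a solution without negative coefficients always exists. Observe that
$p_E$ does not contain $v_1$, that $p_Y$ does not contain $v_2,v_3$, and that
$p_Z$ does not contain $v_4,v_5$. Hence no terms cancel when the left sides of
\eqref{ex} are multiplied out. The previous argument can therefore be repeated
\emph{coefficient by coefficient}: if all minus signs in the expanded
polynomials are changed to plus signs, the result is still a solution. We do not
need to know what the coefficients are.

The proof in \cite{FW}, following Thomson and Gunawardena \cite{TG}, does find
the coefficients, by means of the Matrix-Tree theorem \cite{Tutte}. So do the
later versions and extensions \cite{SWF17,SFW18,SWF19}. There are short proofs
of that theorem \cite{DL,Zernik}. One can also check directly that the sums over
spanning trees solve the equations, by counting subgraphs with one cycle, and
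prove uniqueness separately \cite{FrW,Sahi}. A different route to positive
coefficients is subtraction-free Gaussian elimination, an induction in which the
graph is rebuilt after the removal of each node \cite{GTH,FGK}. The theory of
$M$-matrices \cite{BP}, used for non-interacting species in \cite{FLWW}, gives
non-negative values, but this is weaker than non-negative coefficients.

The proof below involves no enumeration of subgraphs, no induction on the
network and no determination of the sign of a determinant. It also does without
the theory of semiflows in \cite{FW}, and covers cuts and non-cuts with one
proposition. Its numerical half is classical: taking absolute values is a
standard way to obtain the stationary distribution of a Markov chain
\cite{Kemp}, and the description of the kernel is known in CRN theory from
Feinberg and Horn \cite{FH}. Taking a null vector from the adjugate is standard
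as well, see for instance \cite{Sahi}. The step that we have not found
elsewhere is to apply the absolute value to the coefficients of that vector.

Sections \ref{sec:not} and \ref{sec:crn} recall the setting of \cite{FW}.
Section \ref{sec:elim} contains the argument just described, and Section
\ref{sec:ss} deduces the theorem. Only elementary linear algebra is assumed.

\section{Notation}\label{sec:not}

{\bf S-positivity.} As in \cite{FW}, a polynomial is \emph{S-positive} if it is
non-zero and has no negative coefficient, and a quotient of two such polynomials
is an S-positive rational function. These functions are defined and positive
whenever their variables are positive.

\medskip
{\bf Absolute values.} For real polynomials $p,q$, we write $p\le q$ if $q-p$
has no negative coefficient. We let $|p|$ be the polynomial obtained by
replacing each coefficient of $p$ by its absolute value. Then
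$|p+q|\le|p|+|q|$, and $|vp|=v|p|$ for any variable $v$. Absolute values of
vectors are taken entry by entry.

\medskip
{\bf Graphs.} Graphs are finite and directed, and may have loops and parallel
edges. A node $\rho$ is a \emph{root} if every node has a directed path to
$\rho$. This is the same as the existence of a spanning tree rooted at $\rho$.

\section{Chemical reaction networks}\label{sec:crn}

A CRN has species $S_1,\dots,S_s$ and finitely many reactions
$r\colon y(r)\to y'(r)$, where the complexes $y(r),y'(r)$ are non-negative
vectors in $\R^s$. A complex $y$ \emph{involves} $S_i$ if $y_i\ne0$. Each
reaction has a rate constant $k_r>0$, and under mass action kinetics the
concentrations $c=(c_1,\dots,c_s)$ satisfy
\begin{equation}\label{ode}
\dot c_i=\sum_r k_r\,c^{y(r)}\bigl(y_i'(r)-y_i(r)\bigr),\qquad
c^y=\prod_{l=1}^s c_l^{y_l}.
\end{equation}
(If a complex has non-integer entries, monomials in $c$ have real exponents.
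This affects nothing below.) A \emph{steady state} is a zero of all right sides.
A \emph{conservation law} is a linear form $\xi$ with $\xi(\dot c)=0$
identically, and a prescribed value of $\xi(c)$ is a \emph{total amount}.

\medskip
{\bf Non-interacting sets.} We fix a set $\mmsa=\{S_1,\dots,S_m\}$ that is
\emph{non-interacting}: each complex involves at most one of its species, and
then with coefficient one. Write $x=(c_{m+1},\dots,c_s)$. For $l>m$, the
variable $c_l$ is a \emph{core variable} if $S_l$ shares a complex with a
species of $\mmsa$, or is in the initial complex of a reaction whose terminal
complex involves a species of $\mmsa$. We call $x$ \emph{admissible} if it is
non-negative and its core variables are positive.

Associate with each complex the species of $\mmsa$ that it involves, or the
symbol $*$ if there is none. A reaction $r$ that involves a species of $\mmsa$
then becomes an edge $a\xrightarrow{r}b$, with label
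\begin{equation}\label{label}
v_r=k_r\prod_{l>m}c_l^{y_l(r)}.
\end{equation}
Only core variables occur in $v_r$. Thus $v_r>0$ when $x$ is admissible.

Delete $*$ for a moment, and let $\mmsa^1,\dots,\mmsa^q$ be the node sets of the
connected components of what remains, ignoring directions. These are the
\emph{components} of $\mmsa$. Let $\wG^j$ consist of $\mmsa^j$, all edges that
meet $\mmsa^j$, and the node $*$ if one of these edges meets it. The component
$\mmsa^j$ is a \emph{cut} if $*$ is not a node of $\wG^j$. Up to loops and the
merging of parallel edges, $\wG^j$ is the graph $\wG_{\mmsa^j}$ of \cite{FW}.

\section{Elimination of variables}\label{sec:elim}

{\bf Balanced vectors.} Let $G$ be a graph with edge labels $v_r$, and let $w_a$
be the sum of the labels of the edges leaving the node $a$. A vector $u$ indexed
by the nodes is \emph{balanced} if
\begin{equation}\label{bal}
w_au_a=\sum_{b\xrightarrow{r}a}v_ru_b\qquad\text{for every node }a,
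\end{equation}
where the sum is over the edges entering $a$. Each edge leaves one node and
enters one node, so \emph{every} vector $u$ satisfies
\begin{equation}\label{total}
\sum_a w_au_a=\sum_a\sum_{b\xrightarrow{r}a}v_ru_b.
\end{equation}
We consider two situations: the labels are positive numbers and $u$ is real, or
the labels are distinct variables and the entries of $u$ are polynomials in
them.

\begin{lemma}\label{abs}
In either situation, if $u$ is balanced and $|w_au_a|=w_a|u_a|$ for all $a$,
then $|u|$ is balanced.
\end{lemma}
\begin{proof}
The triangle inequality applied to \eqref{bal} gives
$w_a|u_a|\le\sum_{b\xrightarrow{r}a}v_r|u_b|$ for all $a$. By \eqref{total} for
$|u|$, the non-negative differences between the two sides add up to zero. Hence
each of them is zero.
\end{proof}

\begin{proposition}\label{kernel}
Let $G$ have a root $\rho$. There is a vector $\sigma$ of polynomials in the
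labels, with non-negative coefficients and $\sigma_\rho\ne0$, such that for all
positive values of the labels the real balanced vectors are exactly the
multiples of $\sigma$. Further, $\sigma_a\ne0$ if and only if there is a
directed path from $\rho$ to $a$.
\end{proposition}
\begin{proof}
First let the labels be positive numbers and let $u$ be balanced. By Lemma
\ref{abs}, so is $|u|$, and hence $w_a|u_a|\ge v_r|u_b|$ for each edge
$b\xrightarrow{r}a$. Therefore
\begin{equation}\label{spread}
u_b\ne0\ \text{ and }\ b\to a\quad\Longrightarrow\quad u_a\ne0.
\end{equation}
Since $\rho$ is a root, $u\ne0$ implies $u_\rho\ne0$. So the space of balanced
vectors has dimension at most one. The dimension is exactly one, because the
equations \eqref{bal} are dependent by \eqref{total}.

Now let the labels be variables, and write \eqref{bal} as $Lu=0$. The square
matrix $L$ has corank one at all positive values, so $\det L=0$ and
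$\adj L\ne0$. A non-zero column $p$ of $\adj L$ is then balanced. The labels of
the edges leaving $a$ occur only in column $a$ of $L$, and $p_a$ is a cofactor
that omits this column. Thus $p_a$ is free of these labels, and no two summands
of $w_ap_a=\sum_{a\xrightarrow{r}b}v_rp_a$ share a monomial. It follows that
$|w_ap_a|=w_a|p_a|$, and by Lemma \ref{abs}, $\sigma=|p|$ is balanced. As
$\sigma$ is non-zero with non-negative coefficients, it remains non-zero at all
positive values of the labels. By the first paragraph it then spans the balanced
vectors, and $\sigma_\rho\ne0$.

For the last claim, fix positive labels and let $R$ be the set of nodes that can
be reached from $\rho$. By \eqref{spread}, $\sigma_a\neq0$ for $a\in R$. No edge
leaves $R$, so a non-zero balanced vector of the subgraph induced by $R$,
extended by zeros, is balanced in $G$. It is a multiple of $\sigma$, and hence
$\sigma_a=0$ for $a\notin R$.
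\end{proof}

{\bf Elimination of the components.} We return to the CRN and consider $\wG^j$.
Put $u_{S_i}=c_i$, and $u_*=1$ if $*$ is a node. The reaction of an edge
$a\xrightarrow{r}b$ has rate $k_rc^{y(r)}=v_ru_a$, so \eqref{ode} becomes
\begin{equation}\label{linear}
\dot c_i=\sum_{b\xrightarrow{r}S_i}v_ru_b-w_{S_i}u_{S_i},\qquad S_i\in\mmsa^j.
\end{equation}
If $\mmsa^j$ is a cut, then $\xi^j(c)=\sum_{S_i\in\mmsa^j}c_i$ is a conservation
law by \eqref{total}. We give it a total amount $\oo^j>0$.

\begin{proposition}\label{elim}
Assume that each $\wG^j$ has a root $\rho_j$, with $\rho_j=*$ if $\mmsa^j$ is
not a cut. There are functions $\varphi_1,\dots,\varphi_m$, each zero or an
S-positive rational function of the core variables, the rate constants and the
total amounts of the cuts, such that for admissible $x$ the equations
\begin{equation}\label{sub}
\dot c_i=0\quad(i\le m),\qquad \xi^j(c)=\oo^j\quad(\mmsa^j\text{ a cut})
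\end{equation}
hold if and only if $c_i=\varphi_i(x)$ for all $i\le m$. For $S_i\in\mmsa^j$, we
have $\varphi_i\ne0$ if and only if $\wG^j$ has a directed path from $\rho_j$ to
$S_i$.
\end{proposition}
\begin{proof}
The labels depend on $x$ only, so the components can be treated separately. By
\eqref{linear}, the equations $\dot c_i=0$ for $S_i\in\mmsa^j$ are the equations
\eqref{bal} at the nodes other than $*$. If $*$ is a node, its equation follows
from the others by \eqref{total}. So they hold if and only if $u=\lambda\sigma$
for some real $\lambda$, where $\sigma$ is given by Proposition \ref{kernel} for
$\wG^j$. The remaining condition, $\xi^j(c)=\oo^j$ or $u_*=1$, determines
$\lambda$. We obtain $c_i=\varphi_i(x)$ with
\begin{equation}\label{phi}
\varphi_i=\frac{\oo^j\,\sigma_{S_i}}{\sum_a\sigma_a}\quad\text{for a cut},
\qquad \varphi_i=\frac{\sigma_{S_i}}{\sigma_*}\quad\text{otherwise}.
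\end{equation}
The denominators are S-positive because $\sigma_{\rho_j}\ne0$, and substitution
of the monomials \eqref{label} preserves S-positivity. The last claim is that of
Proposition \ref{kernel}.
\end{proof}

\emph{Remark.} Being the unique solution to \eqref{sub}, the $\varphi_i$ are the
same functions as in \cite{FW}. There the polynomials in \eqref{phi} are also
described as sums over spanning trees. We do not derive this description, which
is not needed for the theorem.

\section{Steady state equations}\label{sec:ss}

Let $\xi^1,\dots,\xi^n$ be conservation laws that include those of the cuts, for
instance a maximal independent family. Write
$\varphi=(\varphi_1,\dots,\varphi_m)$, and let $D$ be the product of the
denominators in \eqref{phi}, one for each component. For $l>m$, define
$\Phi_l(x)$ as $D$ times the right side of \eqref{ode} for $\dot c_l$, evaluated
at $c=(\varphi(x),x)$. It is a polynomial, since each rate contains at most one
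of $c_1,\dots,c_m$, to the first power.

\begin{theorem}[Feliu and Wiuf]\label{main}
Let $\mmsa$ be a non-interacting set with components $\mmsa^1,\dots,\mmsa^q$.
Assume that each $\wG^j$ has a spanning tree, rooted at a species if $\mmsa^j$
is a cut and at $*$ otherwise. Fix total amounts $\oo^1,\dots,\oo^n$, positive
for the cuts. Then $x\mapsto(\varphi(x),x)$ is a bijection from the admissible
solutions to
\begin{equation}\label{red}
\Phi_l(x)=0\quad(m<l\le s),\qquad
\xi^h(\varphi(x),x)=\oo^h\quad(1\le h\le n)
\end{equation}
onto the non-negative steady states that have these total amounts and positive
core variables.
\end{theorem}
\begin{proof}
Let $x$ be admissible. By Proposition \ref{elim}, a point $c=(c_1,\dots,c_m,x)$
satisfies \eqref{sub} if and only if $c=(\varphi(x),x)$, and this point is
non-negative. Since $D>0$, it satisfies the other steady state equations and the
conservation laws if and only if \eqref{red} holds.
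\end{proof}

\begin{corollary}
In the setting of Theorem \ref{main}, assume that every $\wG^j$ is strongly
connected. Then the positive solutions to \eqref{red} correspond bijectively to
the positive steady states with the given total amounts. Moreover, at a
non-negative steady state with these total amounts, an eliminated variable can
vanish only if a core variable does. If instead some $\wG^j$ is not strongly
connected, then there is no positive steady state.
\end{corollary}
\begin{proof}
A graph with a root is strongly connected exactly when every node can be reached
from the root. By Proposition \ref{elim}, all $\wG^j$ are therefore strongly
connected if and only if no $\varphi_i$ is zero. In that case $\varphi(x)$ is
positive for all admissible $x$, and otherwise it always has a zero entry. Now
apply Theorem \ref{main}.
\end{proof}

\emph{Remark.} The statement in \cite{FW} refers to a partition of $\mmsa$ into
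connected sets, and its proof takes these to be the connected components, as we
have done. It also speaks of positive solutions to \eqref{red}. The bijection
leaves $x$ unchanged, so it applies whether positivity is required of the core
variables only or of all of $x$.

\medskip
In the example of the introduction, $\{E,Y,Z\}$ is a cut with a strongly
connected graph, and we can take $\sigma=(p_E,p_Y,p_Z)$. With
$\kappa=k_2k_4+k_2k_5+k_3k_5$ we have $D=\kappa+k_1(k_3+k_4+k_5)c_A$ and
\[
(c_E,c_Y,c_Z)=\frac{\oo^1}{D}\bigl(\kappa,\ k_1(k_4+k_5)c_A,\ k_1k_3c_A\bigr).
\]
The second conservation law is $c_A+c_B+c_Y+c_Z=\oo^2$, and $\Phi_A=-\Phi_B$.
The positive steady states thus correspond to the positive solutions to
\[
k_6c_BD=\oo^1k_1k_3k_5c_A,\qquad
c_A+c_B+\frac{\oo^1k_1(k_3+k_4+k_5)c_A}{D}=\oo^2.
\]
The set $\{Y,Z\}$ is not a cut. Its graph is the same, with $*$ in place of $E$
and $v_1=k_1c_Ac_E$. The same vector $\sigma$, now normalized by $u_*=1$, gives
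$c_Y=k_1(k_4+k_5)c_Ac_E/\kappa$ and $c_Z=k_1k_3c_Ac_E/\kappa$.

\end{document}
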